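# A dimension-free Marcus–Minc inequality and the Lih–Wang conjecture in large order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an $n\times n$ doubly stochastic matrix, let $J$ have all entries $1/n$, and put $A_z=(1-z)J+zA$. Lavi recently proved the Marcus–Minc and Wang conjectures, which state that $\operatorname{per}A_z\le\operatorname{per}A$ for $z=-1/(n-1)$ and $z=1/(n+1)$. We prove $|\operatorname{per}A_z|\le \operatorname{per}A$ on a complex disc whose radius does not shrink with $n$. The radius is $1/6$ for every $n$ and $4/7$ for large $n$. We also find the asymptotically optimal constants in the quantitative Marcus–Minc inequality, and prove the Lih–Wang convexity conjecture for all sufficiently large $n$. The main ingredient is the asymptotically sharp stability estimate $\operatorname{per}A\ge \frac{n!}{n^n}\exp\big((\frac12-o(1))\|A-J\|_F^2\big)$.

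## 1. Introduction

Let $n\ge2$ and let $\Omega_n$ be the set of $n\times n$ doubly stochastic matrices. For $A\in\Omega_n$ and $z\in\mathbb C$ write
$$d_n=\frac{n!}{n^n}=\operatorname{per}J,\qquad r=\|A-J\|_F,\qquad A_z=(1-z)J+zA,$$
and set $d_0=d_1=1$. The Marcus–Minc transform is $\tau_n(A)=(nJ-A)/(n-1)=A_{-1/(n-1)}$.

### Previous results

Marcus and Minc [14] conjectured that $\operatorname{per}\tau_n(A)\le\operatorname{per}A$. Wang [18] made the same conjecture for $A_{1/(n+1)}$; see [3] for the history. Lavi proved both conjectures [11, 12]. His proofs combine the bound
$$\operatorname{per}A\ge d_n\exp\Big[\Big(\frac1{2n}+\frac1{3n^2}\Big)r^2\Big]\tag{1.1}$$
with an upper bound for subpermanent sums. These estimates compare $\operatorname{per}A_z$ with $\operatorname{per}A$ only for $|z|=O(n^{-1/2})$. They give a gap $\operatorname{per}A-\operatorname{per}\tau_n(A)\ge \epsilon_n d_nr^2$ with $\epsilon_n\sim 1/(2n)$. They also show that $\tau_n$ multiplies the excess $\operatorname{per}A-d_n$ by $O(1/n)$.

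Lih and Wang [13] conjectured in 1982 that
$$\operatorname{per}\big(\alpha J+(1-\alpha)A\big)\le\alpha\operatorname{per}J+(1-\alpha)\operatorname{per}A\qquad(\tfrac12\le\alpha\le1).\tag{1.2}$$
This is much stronger than Wang's conjecture. They proved it for $n=3$. The later work on (1.2) known to us concerns $n\le6$; see [17].

Three other results are relevant.

- The Schrijver–Gurvits bound $\operatorname{per}A\ge\prod_{i,j}(1-a_{ij})^{1-a_{ij}}$ [16, 7] is strong far from $J$, but loses a factor of order $\sqrt n$ at $J$.
- McCullagh's asymptotic formula for $\operatorname{per}A$ [15, 4] applies when the entries are $O(1/n)$ and there is a spectral gap.
- Han and Niles-Weed [8] bound the coefficient of $z^k$ in $\operatorname{per}A_z/d_n$ by $(8e^2r)^k$.

### New results

**Theorem 1.** There is an absolute constant $n_0$ such that the following hold for all $A\in\Omega_n\setminus\{J\}$ and $z\in\mathbb C$.

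**(a)** For every $n\ge2$ and $|z|\le 1/6$,
$$|\operatorname{per}A_z-d_n|\le36|z|^2(\operatorname{per}A-d_n)\qquad\text{and}\qquad|\operatorname{per}A_z|<\operatorname{per}A.$$

**(b)** For $n\ge n_0$ and $|z|\le1/2$,
$$|\operatorname{per}A_z-d_n|\le2|z|^2(\operatorname{per}A-d_n).$$

**(c)** For $n\ge n_0$ and $|z|\le4/7$, we have $|\operatorname{per}A_z|<\operatorname{per}A$.

**Corollary 2.**

**(a)** The Lih–Wang conjecture (1.2) holds for all $n\ge n_0$.

**(b)** Let $\lambda_n$ and $\epsilon_n^*$ be the best constants for which
$$\operatorname{per}\tau_n(A)-d_n\le\lambda_n(\operatorname{per}A-d_n),\qquad \operatorname{per}A-\operatorname{per}\tau_n(A)\ge\epsilon_n^*d_nr^2$$
hold on $\Omega_n$. Then $n^2\lambda_n\to1$ and $\epsilon_n^*\to1/2$. The same is true for Wang's transform.

**Theorem 3.** Let $\kappa_n$ be the largest constant such that $\operatorname{per}A\ge d_ne^{\kappa_nr^2}$ on $\Omega_n$. Then $\kappa_n\ge1/40$ for all $n$, and $\kappa_n\to1/2$. Moreover, for all $n$ and all $A\in\Omega_n$,
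$$\operatorname{per}A\ge d_n\frac{e^{r^2/2}}{\sqrt{1+r^2}}.\tag{1.3}$$

Thus the exponent in (1.1), the gap and the contraction factor each improve by a factor of order $n$, and each new constant is asymptotically optimal.

The radius in Theorem 1 has the optimal order, because matrices near $J$ exclude any radius above $1$. We do not claim that $1/6$, $4/7$ or $1/40$ is optimal, and we do not compute $n_0$. The disc in part (a) contains the Marcus–Minc point when $n\ge7$; for $n\le6$ we refer to [11].

**Methods.** The upper bound (Section 2) starts from the Gaussian representation of subpermanent sums, also used in [8]. We interpolate through the spectrum, in the spirit of Guerra's interpolation [5] and the Gaussian Hölder inequality of [2].

The lower bound (Sections 3 and 4) refines Gurvits's column-by-column induction [6, 10], using prescribed marginals as in [1]. The new step is a covariance estimate for random matchings, proved with the path switching of Heilmann and Lieb [9]. The plan of comparing both permanents with $r^2$ is Lavi's [11].

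## 2. A dimension-free upper bound

Let $\sigma_k(B)$ be the sum of the $k\times k$ subpermanents of $B$, with $\sigma_0=1$. Expanding the permanent gives
$$\frac{\operatorname{per}(J+zB)}{d_n}=\sum_{k=0}^nc_kz^k,\qquad c_k=\omega_{n,k}\,\sigma_k(B),\qquad\omega_{n,k}=\frac{n^k(n-k)!}{n!}.\tag{2.1}$$
The factor $\omega_{n,k}=\prod_{j<k}(1-j/n)^{-1}$ is log-convex in $k$ and nonincreasing in $n$. For fixed $k$ it tends to $1$.

Call a real matrix *centered* if all its row and column sums vanish. For centered $B$,
$$\sigma_1(B)=0,\qquad\sigma_2(B)=\tfrac12\|B\|_F^2,\qquad\sigma_3(B)=\tfrac23\sum_{i,j}b_{ij}^3.\tag{2.2}$$
To see this, write $k!\sigma_k$ as a sum over distinct row indices and distinct column indices, and apply inclusion–exclusion. Every sum in which some index occurs only once vanishes.

For $A\in\Omega_n$, the matrix $A-J=(I-J)A(I-J)$ is centered and has operator norm at most $1$. Put
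$$u(x)=\frac x{1-x}+\log(1-x)=\int_0^x\frac{\tau\,d\tau}{(1-\tau)^2}=\sum_{k\ge2}\frac{k-1}kx^k.$$

**Proposition 4.** Let $B$ be centered, with $\|B\|_{\rm op}\le1$ and $\|B\|_F=r$. For $0<\theta<1$ and $\rho>0$,
$$\sum_k|\sigma_k(B)|\,\theta^k\rho^{2(n-k)}\le\exp\big(n(\rho^2-1)+u(\theta)r^2\big),\tag{2.3}$$
$$\sum_k|\sigma_k(B)|\,2^{-k}\le e^{r^2/4},\tag{2.4}$$
$$|c_k|\le\theta^{-k}e^{u(\theta)r^2}.\tag{2.5}$$

Applying (2.5) to $B/r$ with $\theta=\sqrt k/(1+\sqrt k)$ gives $|c_k|\le e^{2\sqrt k}r^k$. For real matrices, this replaces the factor $(8e^2)^k$ of [8] by a subexponential one.

We first treat a centered positive semidefinite matrix $X$. Suppose $\|X\|_{\rm op}\le t$, where $0<t<1$. For $0\le\tau\le t$, let $\Pi_\tau$ be the spectral projection of $X$ for the eigenvalues exceeding $\tau$, and put $p_i(\tau)=(\Pi_\tau)_{ii}\in[0,1]$. Note that $\Pi_\tau\mathbf 1=0$.

**Lemma 5.** Let $s_i,v_i$ be continuous on $[0,t]$, with $s_i(0)=0$, with $s_i>0$ on $(0,t]$, and with $v_i^2/s_i$ bounded. Suppose that $s_i'=1-2(1-p_i)v_i$ except at finitely many points. Then for $\rho>0$,
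$$\log\sum_k\sigma_k(X)\rho^{2(n-k)}\le\sum_{i=1}^n\Big[\rho^2t+\log\big(\rho^2(1-t)^2+s_i(t)\big)+\int_0^t(1-p_i)\frac{v_i^2}{s_i}\,d\tau\Big].$$

*Proof.* Let $g$ be a circular complex Gaussian vector with covariance $Y$. Wick's formula says that $\mathbb Ef(g)=\big(\exp(\sum Y_{ij}\partial_i\bar\partial_j)f\big)(0)$ for polynomials $f$ in $g,\bar g$. In particular, $\mathbb E\prod_{i\in S}g_i\prod_{j\in T}\bar g_j$ equals $\operatorname{per}Y[S,T]$ if $|S|=|T|$, and is zero otherwise.

Let $g^\tau$ have covariance $(X-\tau I)_+$. Away from the eigenvalues of $X$, the derivative of this covariance is $-\Pi_\tau$. Put
$$z=\rho(1-\tau)\mathbf 1+g^\tau,\qquad H=\prod_i\big(|z_i|^2+s_i(\tau)\big),\qquad\Phi(\tau)=\mathbb EH.$$
Then $\Phi$ is positive, continuous and piecewise $C^1$, with
$$\Phi(0)=\sum_k\sigma_k(X)\rho^{2(n-k)},\qquad\Phi(t)=\prod_i\big(\rho^2(1-t)^2+s_i(t)\big).$$

For $\tau>0$ let $y_i=(|z_i|^2+s_i)^{-1}$ and $\zeta_i=\bar z_iy_i$. Then
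$$|\zeta_i|^2=y_i-s_iy_i^2,\qquad\partial_iH=\zeta_iH,\qquad\partial_i\bar\partial_jH=(\zeta_i\bar\zeta_j+\delta_{ij}s_iy_i^2)H.$$
Hence
$$\Phi'=\mathbb E\,H\Big[-\zeta^*\Pi_\tau\zeta-2\rho\operatorname{Re}\sum_i\zeta_i-\sum_ip_is_iy_i^2+\sum_is_i'y_i\Big].$$
Since $\Pi_\tau\mathbf 1=0$,
$$\zeta^*\Pi_\tau\zeta\le\|\zeta-\rho\mathbf 1\|^2=\sum_i(y_i-s_iy_i^2)-2\rho\operatorname{Re}\sum_i\zeta_i+n\rho^2.$$
The bracket in $\Phi'$ is therefore at least
$$-n\rho^2+\sum_i(1-p_i)(s_iy_i^2-2v_iy_i)\ \ge\ -n\rho^2-\sum_i(1-p_i)\frac{v_i^2}{s_i}.$$
The right side is not random, so it is a lower bound for $(\log\Phi)'$. Integrate over $[0,t]$. ∎

*Proof of Proposition 4.* We apply Lemma 5 twice, dropping the index $i$.

*First choice.* Take $v=s/(1-\tau)$. The linear equation $s'=1-2(1-p)s/(1-\tau)$ with $s(0)=0$ has a solution satisfying $0<s\le\tau$ for $\tau>0$. Since $\log x\le x-1$,
$$\log\big(\rho^2(1-t)^2+s\big)\le\log(1-t)+\rho^2(1-t)+\frac s{1-t}-1.$$
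So the summand in Lemma 5 is at most $\rho^2-1+\Lambda(t)$, where
$$\Lambda(\tau)=\log(1-\tau)+\frac{s(\tau)}{1-\tau}+\int_0^\tau\frac{(1-p(x))s(x)}{(1-x)^2}\,dx.$$
We have $\Lambda(0)=0$ and $\Lambda'=ps/(1-\tau)^2\le p\tau/(1-\tau)^2$. Also, $\sum_ip_i(\tau)$ counts the eigenvalues of $X$ above $\tau$. Therefore
$$\log\sum_k\sigma_k(X)\rho^{2(n-k)}\le n(\rho^2-1)+\operatorname{tr}u(X).\tag{2.6}$$

*Second choice.* Take $\rho=1$, $t=1/2$ and $v=\tau$. Then $s=\tau(1-\tau)+h$, where $h(\tau)=2\int_0^\tau xp(x)\,dx\in[0,\tau^2]$. Put $R=1-\tau+h$. The summand in Lemma 5 is $\Lambda(1/2)$, where now
$$\Lambda(\tau)=\tau+\log R+\int_0^\tau(1-p(x))\frac{x^2}{s(x)}\,dx.$$
The identity $(h-\tau)s+\tau^2R=h^2$ gives
$$\Lambda'=p\,\frac{\tau+h}R+(1-p)\,h\cdot\frac h{Rs}.$$
For fixed $\tau\le1/2$, both fractions are nondecreasing in $h\in[0,\tau^2]$. For the second fraction this uses $h^2\le\tau(1-\tau)^2$. Evaluating them at $h=\tau^2$, where $R\ge3/4$ and $s=\tau$, gives
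$$\Lambda'\le\tfrac43p\tau(1+\tau)+\tfrac23h=\big(\tfrac23(1+\tau)h\big)'.$$
Thus $\Lambda(1/2)\le h(1/2)=(X^2)_{ii}$. Summing over $i$,
$$\log\sum_k\sigma_k(X)\le\|X\|_F^2\qquad\text{when }\|X\|_{\rm op}\le\tfrac12.\tag{2.7}$$

*General $B$.* The singular value decomposition gives $B=C_1C_2^{\mathsf T}$ with
$$X_1:=C_1C_1^{\mathsf T}=(BB^{\mathsf T})^{1/2},\qquad X_2:=C_2C_2^{\mathsf T}=(B^{\mathsf T}B)^{1/2}.$$
Both $X_1$ and $X_2$ are centered, and their eigenvalues are the singular values of $B$.

Let $\gamma$ be a standard complex Gaussian vector and $e_k$ the $k$-th elementary symmetric polynomial. By Wick's formula,
$$|\sigma_k(B)|=\big|\mathbb E\,e_k(C_1\gamma)\overline{e_k(C_2\gamma)}\big|\le\tfrac12\big(\sigma_k(X_1)+\sigma_k(X_2)\big).$$
Now (2.3) follows from (2.6) for $\theta X_1$ and $\theta X_2$, because $u(\theta x)\le x^2u(\theta)$ for $0\le x\le1$. Likewise, (2.4) follows from (2.7) for $X_1/2$ and $X_2/2$.

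Finally, keep only the $k$-th term of (2.3) and let $\rho^2\to1-k/n$. This gives
$$|c_k|\theta^k\le e^{-k}\frac{d_{n-k}}{d_n}e^{u(\theta)r^2}.$$
Since $d_m/d_{m-1}=(1-1/m)^{m-1}\ge1/e$, we obtain (2.5). ∎

For any centered $B$ with $r=\|B\|_F>0$, the proposition applies to $B/r$. Using (2.2) in (2.4), and $\theta=2/3$ in (2.5), we get
$$\sum_{k\ge3}\frac{|\sigma_k(B)|}{(2r)^k}\le e^{1/4}-\frac98<0.16,\qquad|c_k|\le\frac{e^2}3\Big(\frac{3r}2\Big)^k<2.5\Big(\frac{3r}2\Big)^k.\tag{2.8}$$

## 3. Random matchings

Let $W$ be a positive $n\times k$ matrix, where $0\le k\le n$, and put $m=n-k$. A *matching* assigns distinct rows to all $k$ columns. Its weight is the product of the corresponding entries of $W$. Let $Z=Z(W)$ be the total weight, and choose a matching $M$ with probability proportional to its weight.

Let $U_i$ be the indicator that row $i$ is unmatched, and let $\mu_i=\mathbb EU_i$. Thus $\sum_iU_i=m$.

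Take an independent copy $M'$, with indicators $U_i'$. The symmetric difference $M\triangle M'$ consists of cycles and paths. Each path joins two rows, one unmatched in $M$ and the other unmatched in $M'$. Define
$$N_{il}=\mathbb P\big(\text{a path component has ends }i,l,\text{ and }U_i=1\big)\quad(i\ne l),\qquad N_{ii}=0,$$
$$K=\operatorname{diag}(\mu_i^2)+N.$$
Both matrices are symmetric and entrywise nonnegative. Since $\sum_lN_{il}=\mathbb P(U_i=1,\,U_i'=0)$,
$$(N\mathbf 1)_i=\mu_i(1-\mu_i),\qquad K\mathbf 1=\mu.\tag{3.1}$$

**Lemma 6.** Let $k<n$, and let $w$ be a positive vector with $\sum_iw_i\mu_i=1$.

1. Appending $w$ as a new column changes $\mu$ to $\mu-Kw$.
2. Deleting a column does not decrease any $\mu_i$. Deleting a row does not increase any remaining $\mu_i$.
3. $\mathbb E\prod_i(1+x_iU_i)\le\prod_i(1+x_i\mu_i)$ for all $x_i\ge0$.
4. $\mathbb E\prod_i(1+xw_iU_i)=\prod_{l=1}^m(1+x\pi_l)$, where $0<\pi_l\le\max_iw_i$, $\ \sum_l\pi_l=1$, and $\sum_l\pi_l^2=w^{\mathsf T}Kw$.

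*Proof.* Exchanging $M$ and $M'$ along one path preserves the product of their weights and reverses the sign of $U-U'$ at its two ends. So for $i\ne l$ we have $\mathbb E(U_i-U_i')(U_l-U_l')=-2N_{il}$. Equivalently,
$$\mathbb EU_iU_l=\mu_i\mu_l-N_{il}.\tag{3.2}$$

After $w$ is appended, row $i$ is unmatched with probability $\sum_{l\ne i}w_l\mathbb EU_iU_l=(\mu-Kw)_i$. This proves part 1. Rescaling a column does not change the law of $M$, so the first claim of part 2 follows too. Deleting row $l$ amounts to conditioning on $U_l=1$, so (3.2) gives the second claim.

Repeated row deletion gives $\mathbb E\prod_{i\in S}U_i\le\prod_{i\in S}\mu_i$ for every set $S$. This proves part 3.

For part 4, note that
$$Z\,\mathbb E\prod_iy_i^{U_i}=\prod_{j=1}^k\Big(\sum_iW_{ij}\partial_i\Big)(y_1\cdots y_n).$$
This polynomial is *stable*: it has no zero with all $\operatorname{Im}y_i>0$. Indeed, let $f$ be stable and homogeneous of positive degree, with nonnegative coefficients, and let $v$ be a positive vector. For such $y$, the polynomial $x\mapsto f(y+xv)$ is nonconstant and has all its zeros in $\operatorname{Im}x<0$. By Gauss–Lucas its derivative at $0$ is nonzero, so $\sum_iv_i\partial_if$ is stable.

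Setting $y=\mathbf 1+xw$ therefore gives a real-rooted polynomial of degree $m$. It is positive for $x>-1/\max_iw_i$. This gives the factorization and the bounds on $\pi_l$. The coefficient of $x$ gives $\sum\pi_l=1$. The coefficient of $x^2$, with (3.2), gives
$$\sum_l\pi_l^2=1-\sum_{i\ne l}w_iw_l\mathbb EU_iU_l=w^{\mathsf T}Kw.\qquad∎$$

The next lemma is the source of the sharp constant $1/2$. Put $Q_{ij}=\mathbb P(ij\in M)$.

**Lemma 7.** For all $b,\eta\in(0,1)$ there is $\varepsilon>0$, independent of $n$, $k$ and $W$, with the following property. If all $\mu_i\ge b$ and all $Q_{ij}\le\varepsilon$, then $N+\eta I$ is positive semidefinite.

*Proof.* If $k=0$ then $N=0$, so assume $k\ge1$. Fix an integer $L$ with $2(1-b)^L\le\eta/2$. Implied constants below depend only on $b$ and $L$. The columns of $Q$ sum to $1$, so $m\ge bn\ge b/\varepsilon$. We may therefore assume $m>2L+3$.

*Step 1: deleting a few vertices.* Let $D$ be a set of at most $2L+2$ rows and columns. Write $Z(D)$ and $\mu(D)$ for the quantities $Z$ and $\mu$ after $D$ is deleted, with $\mu_i(D)=0$ for deleted rows.

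By Lemma 6(2), one deletion moves all coordinates of $\mu$ in the same direction. It also changes their sum by exactly $1$. So it changes $\mu$ by exactly $1$ in the $\ell^1$ norm.

Rescale the columns so that $Z(\{j\})=Z$ for every column $j$. Then $Q_{ij}=W_{ij}\mu_i(\{j\})$, so $W_{ij}\le\varepsilon/b$. For a column $j\notin D$ and $|D|\le2L+1$,
$$\frac{Z(D)}{Z(D\cup\{j\})}=\sum_iW_{ij}\mu_i(D\cup\{j\})=\sum_iW_{ij}\mu_i(\{j\})+O(\varepsilon)=1+O(\varepsilon).$$
Hence, for a row $i\notin D$ and $|D|\le 2L$,
$$\frac{Z(D)}{Z(D\cup\{i\})}=1+\sum_{j\notin D}W_{ij}\frac{Z(D\cup\{i,j\})}{Z(D\cup\{i\})}=(1+O(\varepsilon))\Big(1+\sum_jW_{ij}\Big).$$
For $D=\emptyset$ the left side is $1/\mu_i$. Deleting vertices one at a time, we conclude that
$$\frac{Z(D)}Z=(1+O(\varepsilon))\prod_{\text{rows }i\in D}\mu_i\qquad(|D|\le2L+1).\tag{3.3}$$
In particular, $Q_{ij}=(1+O(\varepsilon))W_{ij}\mu_i$.

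*Step 2: the probability of a path.* Let $P$ be a path from row $i$ to row $l$ with at most $2L$ edges, and let $D$ be its vertex set. The probability that $P$ is a component of $M\triangle M'$ and that $U_i=1$ equals
$$\Big(\frac{Z(D)}Z\Big)^2\prod_{f\in P}W_f=(1+O(\varepsilon))\,\mu_i\mu_l\prod_{f\in P}Q_f,\tag{3.4}$$
where the products run over the edges of $P$. This uses (3.3) and the fact that each interior row lies on two edges, while each end lies on one.

*Step 3: comparison with all walks.* Give every walk from row $i$ to row $l$ the weight $\mu_i\mu_l\prod_fQ_f$. Summing over all walks of positive length gives the matrix
$$N^0=\operatorname{diag}(\mu)\sum_{\ell\ge1}(QQ^{\mathsf T})^\ell\operatorname{diag}(\mu).$$
We have $QQ^{\mathsf T}\mathbf 1=\mathbf 1-\mu\le(1-b)\mathbf 1$. So the series converges, and $N^0$ is positive semidefinite. Substituting $\mu=(I-QQ^{\mathsf T})\mathbf 1$ and telescoping gives $(N^0\mathbf 1)_i=\mu_i(1-\mu_i)$. By (3.1), *$N^0$ and $N$ have the same row sums*.

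The same telescoping shows that walks with more than $2L$ edges contribute at most $(1-b)^L$ to each row sum of $N^0$. Walks with at most $2L$ edges that repeat a vertex contribute $O(\varepsilon)$. This is because the choices at any step have total $Q$-weight at most $1$, while the choices returning to an earlier vertex have total $Q$-weight at most $2L\varepsilon$.

Let $N^1$ be $1-C\varepsilon$ times the contribution to $N^0$ of the remaining walks, which are paths. For a suitable $C=C(b,L)$, (3.4) gives $N^1\le N$ entrywise. So $N-N^1$ and $N^0-N^1$ are symmetric and nonnegative. Their row sums agree and are at most $(1-b)^L+O(\varepsilon)$. Therefore
$$\|N-N^0\|_{\rm op}\le2(1-b)^L+O(\varepsilon)\le\eta$$
for small $\varepsilon$. ∎

## 4. Proof of Theorem 3

By continuity, it suffices to prove the lower bounds for $A\in\Omega_n$ with positive entries. Let $a^{(j)}$ be the $j$-th column and put $F_j=\|a^{(j)}-\mathbf 1/n\|^2=\|a^{(j)}\|^2-1/n$. Thus $\sum_jF_j=r^2$.

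### 4.1 Adding one column

For $0\le k\le n$ and a positive $n\times k$ matrix $W$, define
$$\mathcal L_k(W)=\log Z(W)-\sum_{i}\sum_{j\le k}a_{ij}\log\frac{W_{ij}}{a_{ij}},\qquad\beta^{(k)}_i=\sum_{j>k}a_{ij},$$
$$\Psi_k=\inf_W\mathcal L_k(W)+\sum_i\beta_i^{(k)}\log\beta_i^{(k)},$$
with $0\log0=0$. Then $\Psi_0=0$, and the choice $W=A$ shows that $\Psi_n\le\log\operatorname{per}A$.

The infimum is attained. Since $A$ is positive, Birkhoff's theorem writes it as a convex combination of all permutation matrices with positive coefficients. This gives a law $\nu$ of full support on matchings of the first $k$ columns, with edge probabilities $a_{ij}$. Up to a constant, $\mathcal L_k(W)=-\sum_M\nu(M)\log\mathbb P_W(M)$. The vectors $(\log\mathbb P_W(M))_M$ form a closed set, namely the intersection of a linear space with $\{x:\sum_Me^{x_M}=1\}$. They are bounded on sublevel sets of $\mathcal L_k$, so a minimizer exists. Differentiating shows that its edge probabilities are the $a_{ij}$.

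For column $j$, put $m=n-j+1$ and $\Gamma_j=\Psi_j-\Psi_{j-1}-\log(d_m/d_{m-1})$. Then
$$\log\frac{\operatorname{per}A}{d_n}\ge\sum_{j=1}^n\Gamma_j.\tag{4.1}$$

**Lemma 8.** Write $a=a^{(j)}$, $\beta=\beta^{(j-1)}$ and $\beta'=\beta^{(j)}=\beta-a$.

1. $\Gamma_j\ge0$.
2. $\Gamma_j\ge\frac12(\|a\|^2-1/m)$.
3. For all $b,\eta\in(0,\frac12)$ there is $\varepsilon=\varepsilon(b,\eta)>0$ with the following property. If all entries of the first $j$ columns are at most $\varepsilon$, and all $\beta_i'\ge b$, then $\Gamma_j\ge(\frac12-\eta)\|a-\beta/m\|^2$.

*Proof.* Let $(W,w)$ minimize $\mathcal L_j$, where $w$ is the last column. Let $U,\mu,K,Q$ refer to the matrix $W$, which has $j-1$ columns. Rescaling $w$ does not change $\mathcal L_j$, so assume $\sum_iw_i\mu_i=1$. The edge probabilities of $(W,w)$ are the entries of $A$. With Lemma 6(1), this gives
$$a_i=w_i\mu_i,\qquad\beta'=\mu-Kw.\tag{4.2}$$
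In particular, $\mathcal L_j(W,w)=\mathcal L_{j-1}(W)+\sum_ia_i\log\mu_i$.

Dividing each row $i$ of $W$ by $y_i>0$ changes $\mathcal L_{j-1}$ by $\log\mathbb E\prod_iy_i^{U_i}-\sum_i\beta_i\log y_i$. Using the resulting matrix in the infimum defining $\Psi_{j-1}$ gives
$$\Psi_j-\Psi_{j-1}\ge\sum_i\big[a_i\log\mu_i+\beta_i\log y_i+\beta_i'\log\beta_i'-\beta_i\log\beta_i\big]-\log\mathbb E\prod_iy_i^{U_i}.$$
Take $y_i=1+x_iw_i$ with $x_i>0$. By concavity of the logarithm,
$$\beta_i\log y_i\ge\beta_i'\log\frac{\beta_i}{\beta_i'}+a_i\log\frac{\beta_ix_i}{\mu_i},$$
where the first term is zero if $\beta_i'=0$. Hence
$$\Psi_j-\Psi_{j-1}\ge\sum_ia_i\log x_i-\log\mathbb E\prod_i(1+x_iw_iU_i).\tag{4.3}$$

*Part 1.* Take all $x_i$ equal to $x$ and use Lemma 6(4). If $m=1$, let $x\to\infty$. If $m\ge2$, take $x=m/(m-1)$ and put $\delta_l=\pi_l-1/m$. Then $1+x\pi_l=x(1+\delta_l)$, $\ \sum_l\delta_l=0$, and $x^{1-m}=d_m/d_{m-1}$. So (4.3) gives
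$$\Gamma_j\ge\sum_l\big(\delta_l-\log(1+\delta_l)\big)\ge0.\tag{4.4}$$

*Part 2.* By part 1 we may assume $\|a\|^2\ge1/m$. Put
$$f(x)=(1-x)\log(1-x)=-x+\sum_{\ell\ge2}\frac{x^\ell}{\ell(\ell-1)}.$$
Take $x_i=1/(1-a_i)$ in (4.3) and use Lemma 6(3). This gives
$$\Gamma_j\ge\sum_if(a_i)-mf(1/m)=\sum_{\ell\ge2}\frac{\sum_ia_i^\ell-m^{1-\ell}}{\ell(\ell-1)}.$$
By Jensen's inequality, $\sum_ia_i^\ell\ge(\sum_ia_i^2)^{\ell-1}\ge m^{1-\ell}$. So all terms are nonnegative, and we keep the term $\ell=2$.

*Part 3.* Here $m\ge2$ and $\mu_i\ge\beta_i'\ge b$. We first bound the entries of $Q$. Fix a column $l<j$. Let $\hat\mu$ and $\tilde\mu$ be the vectors of unmatched probabilities after column $l$ is deleted from $W$ and from $(W,w)$, respectively. Lemma 6(2) gives $b\le\tilde\mu_i\le\hat\mu_i\le1$. Therefore
$$Q_{il}=\frac{W_{il}\hat\mu_i}{\sum_hW_{hl}\hat\mu_h}\le\frac1b\cdot\frac{W_{il}\tilde\mu_i}{\sum_hW_{hl}\tilde\mu_h}=\frac{a_{il}}b\le\frac\varepsilon b.$$
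Also $w_i\le\varepsilon/b$. Apply Lemma 7 with $\eta b^2$ in place of $\eta$. For small $\varepsilon$ we obtain
$$K\succeq(1-\eta)\operatorname{diag}(\mu_i^2),\qquad\max_l\pi_l\le\eta.$$
By (3.1), we also have $\|K\|_{\rm op}\le1$.

Put $\xi=w-\mathbf 1/m$ and $V=\sum_l\delta_l^2$. Lemma 6(4) and (3.1) give $V=w^{\mathsf T}Kw-1/m=\xi^{\mathsf T}K\xi$. It follows that
$$\|\operatorname{diag}(\mu)\xi\|^2\le\frac V{1-\eta},\qquad\|K\xi\|^2\le V.$$
From (4.2) and $K\mathbf 1=\mu$,
$$a-\frac\beta m=\Big(1-\frac1m\Big)\operatorname{diag}(\mu)\xi+\frac1mK\xi.$$
So $V\ge(1-\eta)\|a-\beta/m\|^2$.

Finally, $\delta-\log(1+\delta)\ge\delta^2/(2+2\eta)$ for $-1<\delta\le\eta$, and $(1-\eta)/(2+2\eta)\ge\frac12-\eta$. Part 3 now follows from (4.4). ∎

### 4.2 Bounds for every $n$

Order the columns so that $F_1\ge\dots\ge F_n$. Then $\sum_{j\le k}F_j\ge kr^2/n$ for every $k$. With $x_j=(j-1)/n$, Lemma 8(2) reads
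$$\Gamma_j\ge\frac12\Big(F_j-\frac1n\cdot\frac{x_j}{1-x_j}\Big).$$
Using this for $j=1$, and $\Gamma_j\ge0$ for the other columns, gives
$$\kappa_n\ge\frac1{2n}.\tag{4.5}$$
Using it for all $j$ with $x_j/(1-x_j)\le r^2$ gives
$$\log\frac{\operatorname{per}A}{d_n}\ge\frac1{2n}\sum_{j=1}^n\Big(r^2-\frac{x_j}{1-x_j}\Big)_+\ge\frac12\int_0^1\Big(r^2-\frac x{1-x}\Big)_+dx=\frac{r^2-\log(1+r^2)}2.$$
This proves (1.3).

Next we prove $\kappa_n\ge1/40$. By (4.5) we may assume $n\ge20$. If $r\ge1/3$, then (1.3) suffices, because $\log(1+x)/x$ is decreasing and $\frac12(1-9\log\frac{10}9)>0.0258$.

Let $0<r\le1/3$, and use (2.1) with $B=A-J$. Since $b_{ij}\ge-1/n$, (2.2) gives
$$c_2+c_3\ge\Big(\frac12-\frac{2n}{3(n-1)(n-2)}\Big)r^2\ge0.46\,r^2.$$
For $4\le k\le10$ we have $(2/3)^k\omega_{n,k}<0.272$. By monotonicity and log-convexity, it is enough to check this for $n=20$ and $k=4,10$. The two values are $0.2718$ and $0.2649$, to four decimal places.

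Use the first bound in (2.8) for $4\le k\le10$ and the second for $k\ge11$. Since $r^k\le9r^23^{-k}$,
$$\sum_{k\ge4}|c_k|\le9r^2\big(0.272\cdot0.16+2.5\cdot2^{-10}\big)<0.42\,r^2.$$
Hence $\operatorname{per}A/d_n\ge1+0.04r^2\ge e^{r^2/40}$.

### 4.3 The limit $\kappa_n\to1/2$

Letting $A\to J$ in (2.1) gives $\kappa_n\le n/(2n-2)$.

For the lower bound, fix $\eta\in(0,\frac12)$, and put $b=\eta/2$ and $\varepsilon=n^{-1/3}$. Below, $n$ is large in terms of $\eta$ only. Call a column *light* if all its entries are at most $\varepsilon$, and *heavy* otherwise.

We claim that there is a set $T$ of columns with
$$|T|\ge bn,\qquad\sum_{j\in T}F_j\le2\eta r^2,\qquad\sum_{j\in T\text{ or }j\text{ heavy}}a_{ij}\ge b\quad\text{for every row }i.$$
Put each column into $T$ independently with probability $\eta$. By Markov's inequality, the second condition fails with probability at most $1/2$. In each row, $\sum_{j\text{ light}}a_{ij}^2\le\varepsilon$. So by Hoeffding's inequality, the other conditions fail with total probability at most $e^{-\eta^2n/2}+ne^{-\eta^2/(2\varepsilon)}$. This tends to $0$, which proves the claim.

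Order the columns as follows: first the light columns outside $T$, say $k$ of them; then the heavy columns outside $T$; then $T$. Every column outside $T$ has $m=n-j+1\ge bn$.

*Light columns outside $T$.* Lemma 8(3) applies to each $j\le k$. Let $\bar a_j=\beta^{(j-1)}/m$ be the mean of columns $j,\dots,n$, and put $V_j=\sum_{l\ge j}\|a^{(l)}-\bar a_j\|^2$. Then
$$V_j-V_{j+1}=\frac m{m-1}\|a^{(j)}-\bar a_j\|^2,\qquad V_1=r^2,\qquad V_{k+1}\le\sum_{l>k}F_l.$$
The last inequality holds because the mean minimizes the sum of squared distances. Hence
$$\sum_{j\le k}\Gamma_j\ge\Big(\frac12-\eta\Big)\Big(1-\frac1{bn}\Big)\sum_{j\le k}F_j.$$

*Heavy columns outside $T$.* Here $\|a^{(j)}\|^2\ge n^{-2/3}$, so $1/m\le1/(bn)\le2\eta\|a^{(j)}\|^2$. Lemma 8(2) gives $\Gamma_j\ge(\frac12-\eta)F_j$.

For $j\in T$ use $\Gamma_j\ge0$. Then (4.1) yields
$$\kappa_n\ge\Big(\frac12-\eta\Big)\Big(1-\frac1{bn}\Big)(1-2\eta).$$
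Let $n\to\infty$ and then $\eta\to0$. This completes the proof of Theorem 3. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Let $B=A-J\ne0$ and put
$$\Delta=\frac{\operatorname{per}A}{d_n}-1,\qquad S(t)=\sum_{k\ge2}|c_k|t^k.$$
Then $\Delta\ge e^{\kappa_nr^2}-1\ge\kappa_nr^2$ and $|\operatorname{per}A_z-d_n|\le d_nS(|z|)$. Also, $S(t)/t^2$ is nondecreasing. So it suffices to prove
$$S(\tfrac16)<\Delta\quad(n\ge2),\qquad\quad S(\tfrac12)\le\tfrac12\Delta\ \text{ and }\ S(\tfrac47)<\Delta\quad(n\ge n_0).\tag{5.1}$$

### Theorem 1(a)

For $n=2$ we have $S(t)=t^2\Delta$, so let $n\ge3$. By log-convexity,
$$M_n:=\max_{3\le k\le n}3^{-k}\omega_{n,k}=\max\Big\{\frac{n^2}{27(n-1)(n-2)},\ \frac{(n/3)^n}{n!}\Big\}.$$
Both expressions decrease with $n$. We have $M_3=1/6$ and $M_{10}<0.052$.

Suppose $r\le1$. By (2.2) and (2.8),
$$S(\tfrac16)\le\Big(\frac n{72(n-1)}+0.16M_n\Big)r^2.$$
For $3\le n\le9$ the coefficient is less than $0.048$, while $\kappa_n\ge1/18$ by (4.5). For $n\ge10$ it is less than $0.024$, while $\kappa_n\ge1/40$. In both cases $S(1/6)<\Delta$.

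Suppose $r\ge1$, and put $E=e^{r^2/4}>1.28$. We have $3^{-k}\omega_{n,k}\le1/6$ for all $2\le k\le n$, so (2.4) gives $S(1/6)\le(E-1)/6$. The function $e^{x/4}/\sqrt{1+x}$ increases for $x\ge1$ and exceeds $0.9$ at $x=1$. So (1.3) gives $\Delta\ge0.9E-1>(E-1)/6$.

### Theorem 1(b) and (c)

Suppose that one of the last two inequalities in (5.1) fails for a sequence of matrices with $n\to\infty$. Pass to a subsequence on which $r^2\to x\in[0,\infty]$. Note that
$$u(4/7)=\tfrac43-\log\tfrac73<0.487<\tfrac12.$$
Below, $t$ denotes either $1/2$ or $4/7$.

*Case $x=0$.* By (2.8), $S(t)=c_2t^2+O(r^3)$ and $\Delta=c_2+O(r^3)$, with absolute implied constants. Since $c_2\ge r^2/2$, we get $S(t)/\Delta\to t^2$.

*Case $0<x<\infty$.* By (2.5) with $\theta=2/3$, the terms $|c_k|t^k$ are bounded by those of a fixed convergent geometric series. Since $\omega_{n,k}\to1$ for each $k$, dominated convergence gives
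$$S(t)-\sum_{k\ge2}|\sigma_k(B)|t^k=\sum_{k\ge2}\big(1-\omega_{n,k}^{-1}\big)|c_k|t^k\to0.$$
Theorem 3 gives $\liminf\Delta\ge e^{x/2}-1$. By (2.4), and by (2.3) with $\rho=1$,
$$\limsup\frac{S(1/2)}\Delta\le\frac{e^{x/4}-1}{e^{x/2}-1}<\frac12,\qquad\limsup\frac{S(4/7)}\Delta\le\frac{e^{u(4/7)x}-1}{e^{x/2}-1}<1.$$

*Case $x=\infty$.* Fix $\theta>4/7$ with $u(\theta)<1/2$. By (2.5), $S(t)=O(e^{u(\theta)r^2})$. Since $\kappa_n\to1/2$, we get $S(t)/\Delta\to0$.

In each case both inequalities eventually hold along the subsequence. This contradiction proves Theorem 1. ∎

### Corollary 2

For part (a), take $z=1-\alpha\in[0,\frac12]$ in Theorem 1(b) and use $2z^2\le z$.

For part (b), let $z=-1/(n-1)$ or $z=1/(n+1)$, and put $t=|z|$. For large $n$, (5.1) and Theorem 3 give
$$S(t)\le c_2t^2+(2t)^3S(\tfrac12)\le\Big(\frac n{2(n-1)\kappa_n}+4t\Big)t^2\Delta=(1+o(1))\,t^2\Delta,$$
uniformly in $A$. Hence $\lambda_n\le(1+o(1))t^2$ and $\epsilon_n^*\ge(1-\lambda_n)\kappa_n=\frac12-o(1)$.

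Conversely, letting $A\to J$ in (2.1) gives $\lambda_n\ge t^2$ and $\epsilon_n^*\le n/(2n-2)$. Since $nt\to1$, both limits follow. ∎

## References

1. N. Anari and S. Oveis Gharan, *A generalization of permanent inequalities and applications in counting and optimization*, Proc. STOC 2017.
2. W.-K. Chen, N. Dafnis and G. Paouris, *Improved Hölder and reverse Hölder inequalities for Gaussian random vectors*, Adv. Math. 280 (2015).
3. G.-S. Cheon and I. M. Wanless, *An update on Minc's survey of open problems involving permanents*, Linear Algebra Appl. 403 (2005), 314–342.
4. A. Divoux and S. Wang, *The maximum number of Hamiltonian cycles in tournaments*, arXiv:2610.23755.
5. F. Guerra, *Broken replica symmetry bounds in the mean field spin glass model*, Comm. Math. Phys. 233 (2003).
6. L. Gurvits, *Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all*, Electron. J. Combin. 15 (2008), R66.
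7. L. Gurvits, *Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation*, arXiv:1106.2844.
8. Y. Han and J. Niles-Weed, *Elementary symmetric polynomial inequalities for centered vectors and matrices*, arXiv:2607.23836.
9. O. J. Heilmann and E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972).
10. M. Laurent and A. Schrijver, *On Leonid Gurvits's proof for permanents*, Amer. Math. Monthly 117 (2010).
11. Y. Lavi, *The Marcus–Minc transform inequality*, arXiv:2609.29262.
12. Y. Lavi, *The Wang transform inequality*, arXiv:2609.31794.
13. K.-W. Lih and E. T. H. Wang, *A convexity inequality on the permanent of doubly stochastic matrices*, Congr. Numer. 36 (1982).
14. M. Marcus and H. Minc, *On a conjecture of B. L. van der Waerden*, Proc. Cambridge Philos. Soc. 63 (1967).
15. P. McCullagh, *An asymptotic approximation for the permanent of a doubly stochastic matrix*, J. Stat. Comput. Simul. 84 (2014).
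16. A. Schrijver, *Counting 1-factors in regular bipartite graphs*, J. Combin. Theory Ser. B 72 (1998).
17. D. K. Udayan and K. Somasundaram, *Lih Wang's and Dittert's conjectures on permanents*, Special Matrices (2024), doi:10.1515/spma-2024-0006; arXiv:2312.00464.
18. E. T. H. Wang, *On a conjecture of M. Marcus and H. Minc*, Linear Multilinear Algebra 5 (1977).
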